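\documentclass[leqno, 10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}
\title[Logarithmic singularities in conformal and CR geometry]{A short proof of Ponge's theorems on logarithmic singularities in conformal and CR geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ponge proved that the logarithmic singularities of the Schwartz kernel and the Green kernel of a conformally invariant, or CR invariant, pseudodifferential operator are local invariants of the structure. They are therefore given by Weyl invariants of the ambient metric, in the range where these are known to span. We give a short proof that treats both geometries at once. At a given point, the logarithmic singularity of the Green kernel is computed by a finite Neumann series around the flat model. In the CR case, Darboux charts place all the operators involved in a single algebra, and no formula for the symbol of a product or of a parametrix is needed.
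\end{abstract}

\maketitle

\section*{Introduction}
Fefferman's program~\cite{Fe} seeks to describe the singularities of natural kernels by local geometric invariants, much as heat coefficients are described by curvature. For the Bergman kernel this was done by Fefferman, Bailey-Eastwood-Graham~\cite{BEG} and Hirachi~\cite{Hi}. For the Green kernel of the Yamabe operator, Parker-Rosenberg~\cite{PR} showed that the coefficient of the logarithm is conformally invariant. Their result was extended by Gilkey~\cite{Gi} and Paycha-Rosenberg~\cite{PyR}, and Stanton~\cite{St} found a CR analogue.

The general theorems are due to Ponge~\cite[Thms.~4.5 and 8.6]{Po1}, who later gave explicit formulas for the conformal powers of the Laplacian~\cite{Po4}. They apply to every conformally invariant pseudodifferential operator and to every CR invariant operator in the Heisenberg calculus. They say that the logarithmic singularities of the Schwartz kernel and of the Green kernel are local conformal or CR invariants, and they express these invariants through the ambient metric. In this paper we give a short proof of both theorems (Theorems~\ref{thm:conformal} and~\ref{thm:CR}).

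As in~\cite{Po1}, there are three steps. The first is the transformation law under a change of scale, for which we use a condensed form of Ponge's argument. The second is locality: the logarithmic singularities are universal polynomial expressions in the jets of the structure. The third is an appeal to the classification of local invariants in~\cite{Fe}, \cite{BEG} and~\cite{GH}.

The difficulty lies in the second step, for the Green kernel. Ponge proves that the whole symbol of a parametrix is given by universal formulas. In the CR case this takes the full composition formula of Beals-Greiner~\cite{BG}, a family of symbol products depending on parameters, a lemma realizing all values of the parameters, and a theorem on the smooth dependence of inverse symbols on them. We use none of these. Let $G_{0}$ be a parametrix for the operator $P_{0}$ of the flat model. In a suitable chart, we show that the logarithmic singularity of the Green kernel of $P$ at the origin equals that of
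\[
 G_{0}+G_{0}RG_{0}+\cdots+(G_{0}R)^{K}G_{0},
\]
where $R$ is a Taylor polynomial of $P_{0}-P$ and $K$ depends only on the order and the dimension. The operator $G_{0}$ is fixed and $R$ is polynomial in the jets of the structure, so locality follows. The only property of the calculus behind this identity is that a commutator with a coordinate function lowers the order. The Tanaka-Webster connection and pseudohermitian normal coordinates play no role. As a by-product, the admissibility hypothesis of~\cite{Po1} turns out to be unnecessary for the theorems (Remark~\ref{rem:admissible}).

The ingredients have well-known precedents. Expansion around an operator with frozen coefficients is the method of Agmon-Kannai~\cite{AK}, which Polterovich~\cite{Pol} applied to heat invariants. Coordinates are counted with negative order in Getzler's rescaling~\cite{Gz} and in Boutet de Monvel's computation of the Bergman kernel~\cite{BdM}, which also uses a Neumann series. Darboux charts are a standard way to set up the Heisenberg calculus on a contact manifold (see, e.g., \cite{vE}), and we construct them by the Gray-Moser method (see~\cite{Ge}). We quote the basic facts of the calculus listed in Section~\ref{sec:calculus} and the classification stated in Proposition~\ref{prop:classification}. Both are also quoted in~\cite{Po1}, and no result proved in that paper is used here.

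In Section~\ref{sec:calculus}, we review the two calculi and the logarithmic singularity. In Section~\ref{sec:invariance}, we define invariant operators and prove the transformation laws. In Section~\ref{sec:charts}, we construct normal charts, which we use in Section~\ref{sec:locality} to prove locality. In Section~\ref{sec:main}, we state and prove the main theorems.

\section{Pseudodifferential Operators and Logarithmic Singularities}\label{sec:calculus}
We work in two settings, with a common notation. Manifolds need not be compact.\smallskip

- In the \emph{Riemannian case}, $\sigma=g$ is a metric on $M^{n}$ and $v_{\sigma}$ is its volume density. We set $Q=n$ and $\delta_{t}x=tx$.\smallskip

- In the \emph{CR case}, $M^{2n+1}$ is a strictly pseudoconvex CR manifold, $\sigma=\theta$ is a contact form with positive Levi form, $H=\ker\theta$ and $v_{\sigma}=|d\theta^{n}\wedge\theta|$. We set $Q=2n+2$ and $\delta_{t}x=(t^{2}x^{0},tx^{1},\ldots,tx^{2n})$.\smallskip

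\noindent In both cases $v_{e^{f}\sigma}=e^{Qf/2}v_{\sigma}$ for $f\in C^{\infty}(M,\R)$. Homogeneity refers to the dilations $\delta_{t}$, whose generator we denote by $E$. We let $\|\cdot\|$ be the usual homogeneous norm.

In a chart, let $X_{j}=X_{j}^{k}\partial_{k}$ be the coordinate frame in the Riemannian case, and a frame $X_{0},\ldots,X_{2n}$ such that $X_{1},\ldots,X_{2n}$ span $H$ in the CR case. Let $X(x)$ be the matrix with rows $(X_{j}^{k}(x))_{k}$. An operator belongs to $\Psi^{m}(M)$, $m\in\Z$, if its kernel is smooth off the diagonal and it is given in such charts, modulo smoothing operators, by
\begin{equation}\label{eq:quantization}
 \Op_{X}(p)\varphi(x)=(2\pi)^{-\dim M}\int e^{ix\cdot\xi}p(x,X(x)\xi)\hat{\varphi}(\xi)\,d\xi .
\end{equation}
Here $p\sim\sum_{j\geq0}p_{m-j}$, where $p_{m-j}(x,\xi)$ is smooth for $\xi\neq0$ and homogeneous of degree $m-j$ in $\xi$. Homogeneous symbols are tacitly cut off near $\xi=0$. This is the classical calculus in the Riemannian case and the Heisenberg calculus in the CR case. We need the following standard facts (see~\cite{BG}, \cite{CM} and~\cite[Prop.~3.11]{Po2}).\smallskip

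(a) The class $\Psi^{m}(M)$ does not depend on the charts and frames; in the CR case it depends only on $H$. Modulo smoothing operators, $\Psi^{k}\Psi^{l}\subset\Psi^{k+l}$, and an operator in $\Psi^{m}$ with invertible principal symbol has a unique inverse in $\Psi^{-m}$, its parametrix. In the Riemannian case, invertibility of the principal symbol means ellipticity.\smallskip

(b) Put $\psi_{x}(y)={}^{t}X(x)^{-1}(y-x)$. Near the diagonal, the kernel of $T\in\Psi^{m}(M)$ with symbol $p$ satisfies
\begin{equation}\label{eq:kernel}
 k_{T}(x,y)=\sum_{-(m+Q)\leq j\leq-1}k_{j}(x,\psi_{x}(y))-c_{T}(x)\log\|\psi_{x}(y)\|+O(1),
\end{equation}
where $k_{j}$ is homogeneous of degree $j$ in its second variable and
\begin{equation}\label{eq:c}
 c_{T}(x)=\frac{(2\pi)^{-\dim M}}{|\det X(x)|}\int_{\|\xi\|=1}p_{-Q}(x,\xi)\,\iota_{E}d\xi .
\end{equation}
The coefficient $c_{T}$ is a globally defined density on $M$.\smallskip

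We call $c_{T}$ the \emph{logarithmic singularity} of $T$. If $P$ has a parametrix $G$, the \emph{Green kernel logarithmic singularity} of $P$ is $\gamma_{P}:=c_{G}$.

\section{Invariant Operators and the Transformation Laws}\label{sec:invariance}
We first recall the definitions of~\cite{Po1}, in a form that covers both settings.

In the Riemannian case a \emph{framed chart} is just a chart, and we set $u=\omega=(g_{jk})$. In the CR case it is a chart together with a frame $Z_{1},\ldots,Z_{n}$ of $T_{1,0}$. We then let $X_{0}$ be the Reeb field of $\theta=\theta_{k}dx^{k}$, write $Z_{j}=X_{j}-iX_{n+j}$ with real vector fields, and set
\begin{gather*}
 h_{j\bar{k}}=-i\,d\theta(Z_{j},\overline{Z_{k}}),\qquad
 \mu_{jk}=-\tfrac12(\partial_{p}\theta_{q}+\partial_{q}\theta_{p})X_{j}^{p}X_{k}^{q}\quad(1\leq j,k\leq2n),\\
 u=X,\qquad \omega=(h,X,\mu).
\end{gather*}
Thus $\omega$ takes values in an open subset $\Omega$ of a real vector space. This is the set of positive definite matrices in the Riemannian case, and the set of triples with $h$ positive definite, $X$ invertible and $\mu$ symmetric in the CR case. (The invertibility of $X$ is implicit in~\cite{Po1}.)

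A \emph{universal expression} is a finite sum $\sum_{\fp}\fp(x)\,b_{\fp}(\omega(x))$, where each $\fp$ is a monomial in the entries of the derivatives $\partial^{\alpha}u$ and $b_{\fp}\in C^{\infty}(\Omega)$.

\begin{definition}\label{def:invariant}
A local invariant of weight $w$ assigns to each $(M,\sigma)$ a function $\cI_{\sigma}$, given by one and the same universal expression in all framed charts, such that $\cI_{e^{f}\sigma}=e^{-wf}\cI_{\sigma}$ for all $f\in C^{\infty}(M,\R)$. According to the case, it is called a local conformal invariant or a local CR invariant.
\end{definition}

\begin{definition}\label{def:operator}
An invariant operator of order $m\in\Z$ and biweight $(w,w')$ assigns to each $(M,\sigma)$ an operator $P_{\sigma}\in\Psi^{m}(M)$ with the following properties.\smallskip

(i) In every framed chart, each component of its symbol is a finite sum
\[
 p_{m-j}(x,\xi)=\sum_{\fp}\fp(x)\,b_{j\fp}(\omega(x),\xi),
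\]
where the $b_{j\fp}$ are smooth for $\xi\neq0$, homogeneous of degree $m-j$ in $\xi$, and independent of $(M,\sigma)$ and of the framed chart.\smallskip

(ii) For all $f\in C^{\infty}(M,\R)$ we have $P_{e^{f}\sigma}=e^{w'f}P_{\sigma}e^{-wf}$ modulo smoothing operators.\smallskip

\noindent It is called admissible if the principal symbol has the form $p_{m}(x,\xi)=b(\omega(x),\xi)$.
\end{definition}

According to the case, we speak of conformally invariant or CR invariant operators. When we say that $P_{\sigma}$ has an invertible principal symbol, we mean that this holds for every $(M,\sigma)$.

\begin{proposition}\label{prop:covariance}
Let $P_{\sigma}$ be an invariant operator of biweight $(w,w')$.\smallskip

1) We have $c_{P_{e^{f}\sigma}}=e^{(w'-w)f}c_{P_{\sigma}}$.\smallskip

2) If the principal symbol is invertible, then $\gamma_{P_{e^{f}\sigma}}=e^{(w-w')f}\gamma_{P_{\sigma}}$.
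\end{proposition}
\begin{proof}
Let $T\in\Psi^{m}(M)$. Fix $x$ and a vector $z$ with $\|z\|=1$, and set $y(t)=\psi_{x}^{-1}(\delta_{t}z)$. By~(\ref{eq:kernel}), as $t\to0^{+}$,
\[
 k_{T}(x,y(t))=(\text{polynomial in }t^{-1})-c_{T}(x)\log t+O(1).
\]
Replacing $T$ by $\varphi_{1}T\varphi_{2}$, with $\varphi_{1},\varphi_{2}$ smooth, multiplies this by the smooth function $\varphi_{1}(x)\varphi_{2}(y(t))$ of $t$. By Taylor's formula the coefficient of $\log t$ is multiplied by $\varphi_{1}(x)\varphi_{2}(x)$. Thus $c_{\varphi_{1}T\varphi_{2}}=\varphi_{1}\varphi_{2}c_{T}$, which gives 1). It also gives 2), because if $G$ is a parametrix for $P_{\sigma}$, then $e^{wf}Ge^{-w'f}$ is one for $P_{e^{f}\sigma}$.
\end{proof}

\section{Normal Charts}\label{sec:charts}
The purpose of this section is to bring all structures into a common form near a point, while keeping track of their jets.

In the Riemannian case the \emph{flat model} is Euclidean space, with the frame $Y_{j}=\partial_{j}$. In the CR case it is $\R^{2n+1}$ with
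\begin{gather*}
 \theta_{0}=dx^{0}+\tfrac14\sum_{j=1}^{n}(x^{j}dx^{n+j}-x^{n+j}dx^{j}),\\
 Y_{0}=\partial_{0},\qquad Y_{j}=\partial_{j}+\tfrac14x^{n+j}\partial_{0},\qquad Y_{n+j}=\partial_{n+j}-\tfrac14x^{j}\partial_{0},
\end{gather*}
and with the frame $Y_{j}-iY_{n+j}$ of $T_{1,0}$. For this frame $h=I$.

\begin{definition}
A framed chart centered at a point is normal if $u(0)=I$ and, in the CR case, $\theta=\theta_{0}$ throughout the chart.
\end{definition}

For framed charts with $u(0)=I$, we call a number \emph{polynomial} if it is given by a polynomial in finitely many of the entries of the $\partial^{\alpha}u(0)$, the same for all manifolds and charts under consideration. A smooth map has \emph{polynomial jets} if all its Taylor coefficients at $0$ are polynomial. This property is preserved by sums, products and derivatives, and by inversion of matrices having a fixed invertible value at $0$. It is also preserved by composition with, and inversion of, maps $x+O(|x|^{2})$ with polynomial jets.

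\begin{proposition}\label{prop:charts}
Let $a$ be a point in a framed chart for $\sigma$. There are $f\in C^{\infty}(M,\R)$ with $f(a)=0$ and a normal chart for $e^{f}\sigma$ centered at $a$ with the following property. If $\tilde{u}$ denotes the matrix $u$ of the normal chart, then each $\partial^{\alpha}\tilde{u}(0)$ is the value at $a$ of a universal expression in the original chart, and this expression depends only on $\alpha$ and the dimension.
\end{proposition}
\begin{proof}
In the Riemannian case, take $f=0$ and the coordinates $g(a)^{1/2}(x-a)$.

In the CR case, replace the frame $Z$ by $h(a)^{-1/2}Z$, and then make the affine change of coordinates for which $a=0$ and $X(0)=I$. These two operations depend smoothly on $\omega(a)$, so the new derivatives of $X$ at $0$ are universal expressions in the old chart. We may therefore assume that $a=0$, $X(0)=I$ and $h(0)=I$, and it suffices to find a normal chart in which $\tilde{u}$ has polynomial jets. Note that $\theta$ has polynomial jets, since it is a column of $X^{-1}$.

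At the origin we have $\theta=\theta_{0}$. We also have $d\theta=d\theta_{0}$ there, because $\iota_{X_{0}}d\theta=0$, $d\theta(Z_{j},Z_{k})=0$ and $h(0)=I$. Hence the linear part of $\theta-\theta_{0}$ is closed, and equals $d\chi$ for a quadratic form $\chi$ with polynomial coefficients. Taking $x^{0}+\chi(x)$ as the new coordinate $x^{0}$, we may assume that
\[
 \beta:=\theta-\theta_{0}=O(|x|^{2}).
\]

For $0\leq s\leq1$ set $\theta_{s}=\theta_{0}+s\beta$, and define a vector field $V_{s}$ and a function $\lambda_{s}$ near $0$ by the linear system
\[
 \theta_{s}(V_{s})=0,\qquad \iota_{V_{s}}d\theta_{s}-\lambda_{s}\theta_{s}=-\beta .
\]
At $x=0$ the matrix of this system is that of the contact form $\theta_{0}$, so it is fixed and invertible. Hence $V_{s}$ and $\lambda_{s}$ are $O(|x|^{2})$, and their Taylor coefficients are polynomials in $s$ and the Taylor coefficients of $\beta$. The flow of $V_{s}$ exists near $0$ for $0\leq s\leq1$ and satisfies
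\[
 \phi_{s}(x)=x+\int_{0}^{s}V_{r}(\phi_{r}(x))\,dr .
\]
Since $V_{r}=O(|x|^{2})$, the Taylor coefficients of degree $k$ of the integrand involve only those of degree less than $k$ of $\phi_{r}$. By induction on $k$, those of $\phi_{s}$ are polynomials in $s$ and the Taylor coefficients of $\beta$. In particular, $\phi_{1}(x)=x+O(|x|^{2})$ has polynomial jets.

By Cartan's formula, $\frac{d}{ds}\phi_{s}^{*}\theta_{s}=(\lambda_{s}\circ\phi_{s})\,\phi_{s}^{*}\theta_{s}$. Thus $\phi_{1}^{*}(e^{f}\theta)=\theta_{0}$ near $0$, for a function $f$ with $f(0)=0$ that we extend to $M$ by a cut-off. The chart $\phi_{1}^{-1}$, with the frame $\phi_{1}^{*}Z_{j}$, is normal for $e^{f}\theta$. The rows of $\tilde{u}$ are $Y_{0}$ and $\phi_{1}^{*}X_{1},\ldots,\phi_{1}^{*}X_{2n}$, which have polynomial jets.
\end{proof}

\section{Locality of the Logarithmic Singularities}\label{sec:locality}
We now compute the logarithmic singularities at the center of a normal chart.

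Let $\cA^{k}$ be the space of germs at $0$ of operators of order $k$ on the flat model, modulo smoothing operators, and let $\cA=\bigcup_{k}\cA^{k}$. By~(a) this is a filtered algebra. It contains the germ of $P_{\sigma}$ in every normal chart, since in the CR case all normal charts have $H=\ker\theta_{0}$. We write $\fm^{j}\cA^{k}$ for the set of finite sums of elements $x^{\alpha}T$ with $|\alpha|=j$ and $T\in\cA^{k}$, and we put $\fm\cA=\bigcup_{k}\fm^{1}\cA^{k}$.

By~(\ref{eq:c}), the linear functional $c(T):=c_{T}(0)$ vanishes on $\cA^{-Q-1}$ and on $\fm\cA$. Integration by parts in~(\ref{eq:quantization}) shows that $[\Op_{Y}(p),x^{l}]=-i\Op_{Y}(\sum_{j}Y_{j}^{l}\partial_{\xi_{j}}p)$, so
\begin{equation}\label{eq:commutator}
 [\cA^{k},x^{l}]\subset\cA^{k-1}.
\end{equation}

\begin{lemma}\label{lem:Neumann}
Let $P_{0},P\in\cA^{m}$ have inverses $G_{0},G\in\cA^{-m}$, and set $K=\max(0,Q-m)$. Suppose that $P_{0}-P=R+S$, where
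\[
 R\in\fm\cA^{m}+\cA^{m-1},\qquad S\in\fm^{K+1}\cA^{m}+\cA^{m-K-1}.
\]
Then we have
\begin{equation}\label{eq:Neumann}
 c(G)=\sum_{k=0}^{K}c\big((G_{0}R)^{k}G_{0}\big).
\end{equation}
\end{lemma}
\begin{proof}
Set $\cF^{k}=\cA^{k}+\fm\cA$. Clearly $\cF^{k}\cA^{j}\subset\cF^{k+j}$, and~(\ref{eq:commutator}) gives $\cF^{k}x^{l}\subset\cF^{k-1}$. Therefore,
\[
 \cF^{k}G_{0}R\subset\cF^{k-1},\qquad \cF^{k}S\subset\cF^{k+m-K-1}.
\]
Let $B=\sum_{k=0}^{K}(G_{0}R)^{k}G_{0}\in\cA^{-m}$. As $P=P_{0}-R-S$, the sum telescopes and we get
\[
 1-BP=(G_{0}R)^{K+1}+BS\in\cF^{-K-1}.
\]
Multiplying on the right by $G$ gives $G-B\in\cF^{-K-1-m}\subset\cF^{-Q-1}$, and $c$ vanishes on this space.
\end{proof}

\begin{proposition}\label{prop:locality}
Let $P_{\sigma}$ be an invariant operator of order $m$, written in normal charts.\smallskip

1) The number $c_{P_{\sigma}}(0)$ is polynomial.\smallskip

2) If $P_{\sigma}$ is admissible and has an invertible principal symbol, then $\gamma_{P_{\sigma}}(0)$ is polynomial.
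\end{proposition}
\begin{proof}
Set $A=XY^{-1}$. In the Riemannian case $A=I$. In the CR case $X_{0}=Y_{0}$, and $X_{1},\ldots,X_{2n}$ span the same bundle as $Y_{1},\ldots,Y_{2n}$, so $A(x)$ is block diagonal and commutes with the dilations. By~(\ref{eq:quantization}) we have $P_{\sigma}=\Op_{Y}(q)$ in $\cA$, where $q$ has the homogeneous components
\[
 q_{m-j}(x,\xi)=p_{m-j}(x,A(x)\xi)=\sum_{\fp}\fp(x)\,b_{j\fp}(\omega(x),A(x)\xi).
\]
The maps $\fp$, $A$ and $\omega$ have polynomial jets, $A(0)=I$, and $\omega(0)$ is the same in all normal charts. Indeed, in the CR case $\theta=\theta_{0}$ implies that $h$ is quadratic in $X$, that $h(0)=I$ and that $\mu=0$. By the chain rule, for every $j$ and $\alpha$ we obtain a finite sum
\begin{equation}\label{eq:Taylor}
 \partial_{x}^{\alpha}q_{m-j}(0,\xi)=\sum_{\nu}\pi_{\nu}\,e_{\nu}(\xi),
\end{equation}
where the numbers $\pi_{\nu}$ are polynomial and the $e_{\nu}$ are fixed symbols, homogeneous of degree $m-j$. Taking $\alpha=0$ and $m-j=-Q$, and using~(\ref{eq:c}), we get 1).

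For 2), let $P=P_{\sigma}$, let $P_{0}$ be the operator of the flat model, and let $K$ be as in Lemma~\ref{lem:Neumann}. Write $P_{0}-P=\Op_{Y}(r)$ with $r\sim\sum r_{m-j}$, and set
\[
 R=\sum_{j=0}^{K}\ \sum_{|\alpha|\leq K}\frac{x^{\alpha}}{\alpha!}\Op_{Y}\big(\partial_{x}^{\alpha}r_{m-j}(0,\cdot)\big).
\]
By Taylor's formula, $S=P_{0}-P-R$ lies in $\fm^{K+1}\cA^{m}+\cA^{m-K-1}$. By admissibility, $q_{m}(0,\xi)=b(\omega(0),\xi)$ is the same for $P$ and $P_{0}$. Hence $r_{m}(0,\cdot)=0$ and $R\in\fm\cA^{m}+\cA^{m-1}$. Thus $\gamma_{P_{\sigma}}(0)$ is given by~(\ref{eq:Neumann}). In that formula $G_{0}$ is fixed, and by~(\ref{eq:Taylor}) $R$ is a finite linear combination of fixed elements of $\cA$ with polynomial coefficients. Expanding the products proves 2).
\end{proof}

\begin{remark}\label{rem:admissible}
Admissibility was used only to know that $q_{m}(0,\cdot)$ is the same as for the flat model. This is automatic when the principal symbol is invertible. To see this, let $\sigma_{t}=t^{-2}\delta_{t}^{*}\sigma$, with the frame $t\,\delta_{t}^{*}Z_{j}$ in the CR case. The chart is still normal, and the passage from $\sigma$ to $\sigma_{t}$ replaces $g(x)$ by $g(\delta_{t}x)$, or $A(x)$ by $A(\delta_{t}x)$. By Definition~\ref{def:operator}, $P_{\sigma_{t}}=t^{2(w-w')}\delta_{t}^{*}P_{\sigma}$, so $q_{m}(0,\cdot)$ is multiplied by $t^{2(w-w')-m}$. For the flat model we have $\sigma_{t}=\sigma$ and $q_{m}(0,\cdot)\neq0$, whence $m=2(w-w')$. So for any $\sigma$ the symbol $q_{m}(0,\cdot)$ of $P_{\sigma_{t}}$ is independent of $t$. By~(\ref{eq:Taylor}) it tends to that of the flat model as $t\to0$.
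\end{remark}

\section{Logarithmic Singularities and Local Conformal and CR Invariants}\label{sec:main}

\subsection{Weyl invariants}
A \emph{Weyl conformal invariant} is a local conformal invariant obtained from a linear combination of complete contractions of covariant derivatives of the curvature of the Fefferman-Graham ambient metric~\cite{FG}. In even dimension this metric is determined only to finite order. Graham-Hirachi~\cite{GH} continue it to all orders at the cost of an arbitrary choice, and a linear combination of contractions that does not depend on this choice is an \emph{ambiguity-independent Weyl invariant}. The \emph{Weyl CR invariants} arise in the same way from Fefferman's ambient K\"ahler-Lorentz metric~\cite{Fe}.

\begin{proposition}[\cite{Fe}, {\cite[Thms.~10.1 and 11.1]{BEG}}, \cite{GH}]\label{prop:classification}
1) A local conformal invariant is a Weyl conformal invariant if $n$ is odd, or if $n$ is even and its weight is less than $\frac{n}{2}$.\smallskip

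2) If $n$ is even, every local conformal invariant is an ambiguity-independent Weyl invariant.\smallskip

3) In dimension $2n+1$, every local CR invariant of weight at most $n+1$ is a Weyl CR invariant.
\end{proposition}

\begin{remark}
We indicate how the conventions of these references match Definition~\ref{def:invariant}. In the conformal case they assume $n\geq3$; for $n\leq2$ all metrics are locally conformally flat and the only invariants are constants. They also allow invariants that depend on an orientation. When $4$ divides $n$, the list in 2) then includes the exceptional invariants of Bailey-Gover~\cite{BaG}, which are also allowed in~\cite[Thm.~4.5]{Po1}. These change sign with the orientation, so for our invariants they disappear on averaging over the two orientations.

In the CR case, an invariant of weight $w$ is defined there as a polynomial in the coefficients of Moser's normal form that is multiplied by $|\det\Phi'(0)|^{-2w/(n+2)}$ under a map $\Phi$ between normal forms. A local CR invariant in our sense gives such a polynomial. Indeed, on a normal form $\{\rho=0\}\subset\C^{n+1}$ take $\theta=i\partial\rho$, with the coordinates and frame given by the graph. Then $\omega(0)$ is constant, the $\partial^{\alpha}X(0)$ are polynomials in the coefficients of $\rho$, and $\Phi$ multiplies $\theta$ at the origin by $|\det\Phi'(0)|^{2/(n+2)}$. Identities between invariants pass to abstract CR manifolds, since these can be embedded to any finite order at each point.
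\end{remark}

\subsection{The main theorems}
We can now prove Ponge's theorems.

\begin{theorem}\label{thm:conformal}
Let $P_{g}$ be a conformally invariant operator of biweight $(w,w')$ in dimension $n$.\smallskip

1) We have $c_{P_{g}}=\cI_{g}v_{g}$, where $\cI_{g}$ is a local conformal invariant of weight $\frac{n}{2}+w-w'$. It is a Weyl conformal invariant if $n$ is odd or $w<w'$, and an ambiguity-independent Weyl invariant otherwise.\smallskip

2) If $P_{g}$ is elliptic and admissible, then $\gamma_{P_{g}}=\cJ_{g}v_{g}$, where $\cJ_{g}$ is a local conformal invariant of weight $\frac{n}{2}-w+w'$. It is a Weyl conformal invariant if $n$ is odd or $w>w'$, and an ambiguity-independent Weyl invariant otherwise.
\end{theorem}

\begin{theorem}\label{thm:CR}
Let $P_{\theta}$ be a CR invariant operator of biweight $(w,w')$ in dimension $2n+1$.\smallskip

1) We have $c_{P_{\theta}}=\cI_{\theta}|d\theta^{n}\wedge\theta|$, where $\cI_{\theta}$ is a local CR invariant of weight $n+1+w-w'$. It is a Weyl CR invariant if $w\leq w'$.\smallskip

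2) If $P_{\theta}$ is admissible and has an invertible principal symbol, then $\gamma_{P_{\theta}}=\cJ_{\theta}|d\theta^{n}\wedge\theta|$, where $\cJ_{\theta}$ is a local CR invariant of weight $n+1-w+w'$. It is a Weyl CR invariant if $w\geq w'$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:conformal} and~\ref{thm:CR}]
Define $\cI_{\sigma}$ by $c_{P_{\sigma}}=\cI_{\sigma}v_{\sigma}$ and, under the hypotheses of 2), define $\cJ_{\sigma}$ by $\gamma_{P_{\sigma}}=\cJ_{\sigma}v_{\sigma}$. By Proposition~\ref{prop:covariance},
\[
 \cI_{e^{f}\sigma}=e^{-(Q/2+w-w')f}\cI_{\sigma},\qquad \cJ_{e^{f}\sigma}=e^{-(Q/2-w+w')f}\cJ_{\sigma}.
\]
Let $a$ be a point in any framed chart, and take $f$ and the normal chart given by Proposition~\ref{prop:charts}. Since $f(a)=0$, we have $\cI_{\sigma}(a)=\cI_{e^{f}\sigma}(a)$. At the center of a normal chart the volume density is a fixed multiple of $|dx|$. So Proposition~\ref{prop:locality} shows that $\cI_{\sigma}(a)$ is a fixed polynomial in the $\partial^{\alpha}\tilde{u}(0)$. By Proposition~\ref{prop:charts} it is the value at $a$ of a fixed universal expression in the original chart. The same holds for $\cJ_{\sigma}(a)$. Thus $\cI_{\sigma}$ and $\cJ_{\sigma}$ are local invariants of the stated weights, and Proposition~\ref{prop:classification} gives the remaining assertions.
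\end{proof}

By Remark~\ref{rem:admissible}, the word ``admissible'' can be deleted from both theorems.

The basic examples are the GJMS operators~\cite{GJMS} and their CR analogues~\cite{GG}, which have order $2k$ and $w-w'=k$. The former are elliptic. Their Green kernel logarithmic singularities are therefore given by Weyl conformal invariants of weight $\frac{n}{2}-k$, and they vanish for odd $n$ because Weyl invariants have integer weight. The latter have invertible principal symbols for $1\leq k\leq n$ (see~\cite[Prop.~3.5.7]{Po3}), and for these $k$ we obtain Weyl CR invariants of weight $n+1-k$.

\end{document}
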